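\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Tilings by rectangles and nonplanar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tiling by rectangles, Effective conductance, Positive real
function, Planar network, Graph minor}
\subjclass[2020]{52C20, 05C10, 05C83, 94C05}

\begin{abstract}
We show that the conductance $C_G(x_1,\dots,x_n)$ of a two terminal
network $G$, as a function of its edge conductances, is the
conductance of a planar network built from arbitrarily many positive
multiples of $x_1,\dots,x_n$ if and only if $G$ is itself planar.
Consequently, for generic $c_1,\dots,c_n$, including certain algebraic
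numbers, rectangles of ratios $c_1,\dots,c_n$ tile a rectangle of ratio
$$C_G(c_1,\dots,c_n)$$
exactly when $G$ is planar. No proper minor closed class of graphs
realizes all conductance functions. An explicit network with four kinds
of edges gives a negative answer, for every $n\geq4$, to a question of
Prasolov and Skopenkov on tilings with $n$ prescribed ratios. The case
$n=3$ of that question is not settled here.
\end{abstract}
\maketitle

\section{Introduction and notations}

This paper concerns the relation between the shapes of the tiles in a
tiling by rectangles and the shape of the tiled rectangle. Tilings are
finite, all sides are parallel to the axes, and the \emph{ratio} of a
rectangle is its width divided by its height. Freiling, Laczkovich and
Rinne \cite{FLR}, and also Keating and King \cite{KK}, asked which
rectangles can be tiled by rectangles of given ratios $c_1,\dots,c_n$,
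each of which may be used any number of times. The following necessary
condition is known.

\begin{thm}[Prasolov and Skopenkov, \cite{PS}]\label{thm:PS}
If a rectangle of ratio $c$ can be tiled by rectangles of ratios
$c_1,\dots,c_n$, then $c=C(c_1,\dots,c_n)$ for a rational function $C$
such that
\begin{enumerate}
\item $C$ has rational coefficients;
\item $C$ is homogeneous of degree one;
\item $\operatorname{Re}C(z)>0$ whenever
$\operatorname{Re}z_1,\dots,\operatorname{Re}z_n>0$.
\end{enumerate}
\end{thm}

The converse holds for $n=1$, and by \cite[Theorem 5]{FLR} for $n=2$.
Prasolov and Skopenkov ask whether it holds for $n\geq3$. They also
restate the tiling problem as that of describing the formulas which
express the conductance of a planar network through the conductances of
its edges \cite[Section 1]{PS}. Properties (1)--(3) hold for nonplanar
networks as well. Our aim is to show that planarity is a further
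restriction, and to determine exactly which graphs have a conductance
formula that satisfies it. We shall use the following notations.
\begin{itemize}
\item $\mathbb R_+$ : the open half line $(0,\infty)$;
\item $s,t$ : the two \emph{terminals} of a network; the other vertices
are called \emph{internal};
\item $\widehat H$ : the network $H$ with an extra edge $e_0$ joining
$s$ and $t$;
\item $p_a$ : the potential of the vertex $a$ when $p_s=1$ and $p_t=0$;
\item $v_f=p_a-p_b$ : the voltage across an edge $f=ab$, for a fixed
orientation of $f$;
\item $C_H$ : the effective conductance of $H$ between $s$ and $t$;
\item $|M|$ : a simple graph $M$, viewed as the union of the segments
$[e_i,e_j]\subset\mathbb R^{V(M)}$ over its edges $ij$. We write $i$ for
the point $e_i$.
\end{itemize}

\begin{defn}
A \emph{network} $H$ is a finite connected multigraph with two distinct
terminals, in which every edge $f$ has a \emph{label}
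$\ell(f)\in\{1,\dots,n\}$ and a \emph{weight} $w_f>0$. For
$x\in\mathbb R_+^n$ the edge $f$ has conductance $w_fx_{\ell(f)}$. Thus
$p_a$, $v_f$ and $C_H$ are rational functions of $x$, and we say that
$H$ \emph{realizes} $C_H$. The network is \emph{planar} if $\widehat H$
is a planar graph. It is \emph{free} if every edge is its own label, has
weight one, and lies on a path from $s$ to $t$.
\end{defn}

Our first main result is Theorem \ref{thm:four}. It exhibits a network
with twelve edges and four labels whose conductance function is realized
by no planar network. Hence the converse of Theorem \ref{thm:PS} fails
for every $n\geq4$. It fails even if the ratios are algebraic and $C$ is
the conductance of a network.

Our second main result, Theorem \ref{thm:Kur}, is an analogue of
Kuratowski's theorem: for a free network $G$,
\[
C_G\text{ is realized by a planar network}
\quad\Longleftrightarrow\quad G\text{ is planar}.
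\]
There is no bound on the size of the realizing network, and its weights
may be any positive real numbers. The same method shows that every
realization of the conductance function of a large complete graph has a
large complete minor (Theorem \ref{thm:minor}).

Earlier results point the other way. With two labels, Foster's theorem
\cite{Foster} provides a series--parallel realization of every function
with properties (2) and (3). The criterion of Freiling and Rinne
\cite{FR} and Laczkovich and Szekeres \cite{LS} for tiling a square by
similar rectangles involves only the positivity of Galois conjugates. The
graphs $K_5$ and $K_{3,3}$ have finite planar covers, as does every
projective planar graph \cite{Negami}, so repeating edges can remove
nonplanarity in a purely graph theoretic sense. We shall also see that
the smallest counterexamples are limits of planar conductance functions
(Proposition \ref{prop:limit}). Thus they differ in nature from the
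obstructions to determinantal representability found by Br\"and\'en
\cite{Branden}.

The proofs use several known ideas. The sign property in Lemma
\ref{lem:boundary} belongs to the theory of circular planar networks
\cite{CIM}. Lemma \ref{lem:rigid} starts from the fact that the Rayleigh
differences of a multiaffine determinant are perfect squares; see
\cite{KPV}. Lemma \ref{lem:generic} rests on the uniqueness of
degenerate Loewner interpolation \cite{Donoghue}, and Lemma
\ref{lem:three} is a case of Seymour's results on minors containing a
given element \cite{Seymour}. Proofs of these four lemmas are included.

Section 2 collects the facts about networks that we need, and reduces
statements on tilings to statements on functions.

\section{Conductance functions and tilings}

\subsection{Classical facts}

Let $Z$ be the sum, over the spanning trees of $H$, of the product of
the edge conductances. For sets of vertices $A$ and $B$, let $F(A|B)$ be
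the corresponding sum over the spanning forests with two components, one
containing $A$ and the other containing $B$. The following facts are
standard; see \cite{BSST,DS,PS}.

\begin{thm}\label{thm:classical}
Let $H$ be a network and let $x\in\mathbb R_+^n$.
\begin{enumerate}
\item $C_H(x)$ is the minimum of
$\sum_{f=ab}w_fx_{\ell(f)}(q_a-q_b)^2$ over the functions $q$ with
$q_s=1$, $q_t=0$. It is attained only at $p$, and $0\leq p_a\leq1$.
\item $\partial C_H/\partial x_k=\sum_{\ell(f)=k}w_fv_f^2$.
\item $F(s|t)$ is the determinant of the block of the Laplacian indexed
by the internal vertices, and
\[
C_H=\frac{Z}{F(s|t)},\qquad
p_a-p_b=\frac{F(s,a|t,b)-F(s,b|t,a)}{F(s|t)}.
\]
\end{enumerate}
\end{thm}

Tilings enter through the next theorem. For this formulation see
\cite[Section 2.2]{PS}; edges that carry no current can be discarded.

\begin{thm}[Brooks, Smith, Stone and Tutte, \cite{BSST}]\label{thm:BSST}
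A rectangle of ratio $c$ can be tiled by rectangles of ratios
$c_1,\dots,c_n$ if and only if $c=C_H(c_1,\dots,c_n)$ for a planar
network $H$ with all weights equal to one.
\end{thm}

\begin{rem}\label{rem:minors}
Suppose that $C_H=C_G$, and delete all edges with label $k$ from both
networks. By Theorem \ref{thm:classical}(1) this amounts to letting
$x_k\to0$, so the conductances remain equal. Contracting these edges
amounts to letting $x_k\to\infty$, with the same conclusion. Here the
conductance is $0$ if the terminals become separated and $\infty$ if
they are identified. We discard loops and components without terminals.
Both operations preserve the planarity of $\widehat H$.
\end{rem}

\begin{lem}\label{lem:onevar}
Give positive values to all variables but one, and call that one $y$.
Then the polynomial $F(s|t)$ has only real zeros in $y$, and
\[
C_H=\alpha+\beta y-\sum_j\frac{\gamma_j}{y+r_j}
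\]
with $\alpha,\beta\in\mathbb R$ and $\gamma_j,r_j\geq0$.
\end{lem}
\begin{proof}
The Laplacian is $L_0+yL_1$ with $L_0,L_1\geq0$. Its internal block is
positive definite at $y=1$, so a fixed congruence turns this block into
$\operatorname{diag}(1-\theta_j+\theta_jy)$ with $0\leq\theta_j\leq1$.
This proves the first claim. The conductance is a Schur complement:
\[
C_H=\alpha_0+\beta_0y-\sum_j\frac{(g_j+h_jy)^2}{1-\theta_j+\theta_jy},
\]
with real coefficients. If $\theta_j=0$, then $h_j=0$ because
$L_1\geq0$. If $\theta_j>0$, division with remainder writes the $j$th
fraction as an affine function plus $\gamma_j/(y+r_j)$, where
$r_j=(1-\theta_j)/\theta_j$ and $\gamma_j\geq0$.
\end{proof}

\subsection{From numbers to functions}

\begin{defn}
A tuple $(c_1,\dots,c_n)\in\mathbb R_+^n$ is \emph{$N$-generic} if one of
the following holds:
\begin{enumerate}
\item the $c_i$ are algebraically independent over $\mathbb Q$;
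\item each $c_i$ is an algebraic number of degree $d_i\geq2N+3$, all its
conjugates are positive, and
$[\mathbb Q(c_1,\dots,c_n):\mathbb Q]=d_1\cdots d_n$.
\end{enumerate}
\end{defn}

For instance, the numbers $c_i=2+2\cos(2\pi/m_i)$ satisfy (2) when the
$m_i$ are distinct primes with $m_i\geq4N+7$.

\begin{lem}\label{lem:generic}
Let $G$ be a network with weights one, in which each label occurs at
most $N$ times, and let $(c_1,\dots,c_n)$ be $N$-generic. A rectangle of
ratio $C_G(c_1,\dots,c_n)$ can be tiled by rectangles of ratios
$c_1,\dots,c_n$ only if $C_G$ is realized by a planar network.
\end{lem}
\begin{proof}
Theorem \ref{thm:BSST} gives a planar network $H$ with weights one such
that $C_H$ and $C_G$ agree at $(c_1,\dots,c_n)$. Both functions have
rational coefficients, so in the algebraically independent case they are
equal.

In the algebraic case let $A_i\subset\mathbb R_+$ be the set of
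conjugates of $c_i$. By the assumption on the degree, every point of
$A_1\times\dots\times A_n$ is a conjugate of $(c_1,\dots,c_n)$. Hence
$C_H=C_G$ on this grid. It suffices to show that if the two functions
agree at $2N+3$ points of a line in $\mathbb R_+^n$ parallel to an axis,
then they agree on that line. For we can then replace $A_1,\dots,A_n$ by
$\mathbb R_+$, one after another.

On such a line $C_G=P/Q$ with $\deg P,\deg Q\leq N$ and $Q>0$, by
Theorem \ref{thm:classical}(3). Lemma \ref{lem:onevar} gives
\[
D(y):=Q^2(C_H-C_G)=R(y)-\sum_j\frac{\gamma_jQ(-r_j)^2}{y+r_j},
\]
where $R$ is a polynomial of degree at most $2N+1$. By Rolle's theorem,
\[
D^{(2N+2)}(y)=-(2N+2)!\sum_j\frac{\gamma_jQ(-r_j)^2}{(y+r_j)^{2N+3}}
\]
has a positive zero. Therefore every $\gamma_jQ(-r_j)^2$ vanishes. Now
$D=R$ has more zeros than its degree allows, and so $D=0$.
\end{proof}

\section{A counterexample with four ratios}

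A planar network has a path along which the current never changes
direction. We shall see that the absence of such a path can be read off
from the conductance function.

\begin{lem}\label{lem:boundary}
A planar network $H$ contains a path from $s$ to $t$ on whose edges the
voltage is nonzero for every $x\in\mathbb R_+^n$.
\end{lem}
\begin{proof}
Only the block of $\widehat H$ containing $e_0$ carries current, so we
may assume that $\widehat H$ is this block. In a plane drawing, a face
incident with $e_0$ is then bounded by a cycle. Removing $e_0$ from the
cycle leaves a path $\pi$ from $s$ to $t$.

Let $f=ab$ be an edge of $\pi$, with $a$ preceding $b$. The vertices
$s,a,b,t$ lie in this order on a face. Hence every path from $s$ to $b$
meets every path from $a$ to $t$, and $F(s,b|t,a)=0$. On the other hand,
$\pi-f$ extends to a spanning forest with two components, so
$F(s,a|t,b)>0$. By Theorem \ref{thm:classical}(3), $p_a>p_b$.
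\end{proof}

\begin{defn}
The variable $x_k$ is \emph{balanced} for a function $C$ if
$\partial C/\partial x_k$ vanishes at some point of $\mathbb R_+^n$.
\end{defn}

\begin{prop}\label{prop:balanced}
If $C$ is realized by a planar network, then $C$ has a positive limit
when the balanced variables tend to zero and the others stay fixed.
\end{prop}
\begin{proof}
If $x_k$ is balanced, then by Theorem \ref{thm:classical}(2) there is a
point at which all edges with label $k$ have voltage zero. So none of
them lies on the path of Lemma \ref{lem:boundary}. By Theorem
\ref{thm:classical}(1), $C$ is at least the conductance of that path,
which does not involve the balanced variables.
\end{proof}

\begin{eg}\label{eg:K33}
Let $G$ be the free network with $\widehat G=K_{3,3}$. Its edges are
$sa_i$, $a_ib_j$ and $b_jt$ for $i,j\in\{1,2\}$. Give $sa_2$ and $b_2t$
conductance $3$, give $sa_1$ and $b_1t$ conductance $1/2$, and give the
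four middle edges conductance $1$. Kirchhoff's law is satisfied by the
values
\[
4,\ 3,\ 2,\ 2,\ 1,\ 0\qquad\text{at}\qquad s,\ a_2,\ a_1,\ b_1,\ b_2,\ t .
\]
Thus $a_1b_1$ has voltage zero and its variable is balanced. By symmetry
all four middle variables are balanced. The middle edges separate $s$
from $t$, so by Proposition \ref{prop:balanced} no planar network
realizes $C_G$.
\end{eg}

To reduce the number of labels, we balance several edges at once.

\begin{thm}\label{thm:four}
Let $\Omega$ be the network with vertices $s,a,a',m_1,m_2,b,b',t$,
weights one, and the following edges:
\[
\begin{array}{llll}
\text{label }1:& sa,\ a'm_1,\ m_2b',\ bt;\qquad&
\text{label }3:& am_2,\ m_1b;\\
\text{label }2:& sa',\ am_1,\ m_2b,\ b't;&
\text{label }4:& a'm_2,\ m_1b'.
\end{array}
\]
No planar network realizes $C_\Omega$. If $(c_1,\dots,c_4)$ is
$4$-generic, then a rectangle of ratio $C_\Omega(c_1,\dots,c_4)$ cannot
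be tiled by rectangles of ratios $c_1,\dots,c_4$. In particular, the
converse of Theorem \ref{thm:PS} is false for every $n\geq4$, even for
algebraic ratios.
\end{thm}
\begin{proof}
Take $x=(3,1,6,1)$ and assign the following values to the vertices:
\[
\begin{array}{cccccccc}
s&a&a'&m_1&m_2&b&b'&t\\ \hline
35&13&5&-5&5&-13&-5&-35
\end{array}
\]
The resulting currents are $66$ on $sa$ and $bt$; $48$ on $am_2$ and
$m_1b$; $18$ on $am_1$ and $m_2b$; $30$ on $sa'$, $a'm_1$, $m_2b'$ and
$b't$; and $0$ on both edges with label $4$. Kirchhoff's law holds at
every internal vertex. Hence $x_4$ is balanced. The automorphism
$a\leftrightarrow a'$, $b\leftrightarrow b'$ interchanges the labels
$1,2$ and the labels $3,4$, so $x_3$ is balanced too.

The edges with labels $1$ and $2$ form two components, with vertex sets
$\{s,a,a',m_1\}$ and $\{t,b,b',m_2\}$. Therefore $C_\Omega\to0$ as
$x_3,x_4\to0$. Proposition \ref{prop:balanced} gives the first
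assertion, and Lemma \ref{lem:generic} gives the second.

The function $C_\Omega$ has properties (1) and (2) of Theorem
\ref{thm:PS} by Theorem \ref{thm:classical}(3). It has property (3), as
does the conductance of any network \cite[Section 2.3]{PS}. For $n>4$ we
regard $C_\Omega$ as a function of $n$ variables and put $c_j=jc_1$ for
$j>4$. These tiles add nothing, since each of them can be cut into tiles
of ratio $c_1$.
\end{proof}

One may take $c_i=2+2\cos(2\pi/m)$ with $m=23,29,31,37$.

\begin{rem}
Additive invariants, as in the usual proof of Dehn's theorem
\cite{Dehn} on tilings by squares, cannot detect this obstruction. For
any network with weights one and any biadditive function
$B:\mathbb R\times\mathbb R\to\mathbb R$, Kirchhoff's law gives
\[
B(C_H,1)=\sum_fB\bigl(x_{\ell(f)}|v_f|,|v_f|\bigr).
\]
So an ``area'' $B$ that is nonnegative on all the tiles is nonnegative
on the rectangle of Theorem \ref{thm:four}.
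\end{rem}

\section{A Kuratowski type theorem for conductance functions}

\subsection{Rigidity of realizations}

Proposition \ref{prop:balanced} says nothing about $K_5$, where the
edges at the terminals already join $s$ to $t$. We therefore describe
the realizations of a free network more closely. Labels are identified
with the edges of that network.

\begin{lem}\label{lem:rigid}
Let $G$ be free and let $C_H=C_G$. For each edge $f$ of $H$ there is a
real constant $\lambda_f$ such that $v_f=\lambda_fv_{\ell(f)}$.
\end{lem}
\begin{proof}
Let $k=\ell(f)$. Since $k$ lies on a path from $s$ to $t$, the function
$v_k$ is not identically zero. Theorem \ref{thm:classical}(2), applied
to both networks, gives the identity of rational functions
\begin{equation}\label{eq:squares}
\sum_{\ell(g)=k}w_g\,(v_g/v_k)^2=1 .
\end{equation}
Consider $v_f/v_k$ as a function of a single variable $x_j$, the others
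having generic positive values. By Theorem \ref{thm:classical}(3), each
finite pole is a zero of the polynomial $F(s|t)$ of $H$, or of the
numerator of $v_k$. The former has only real zeros by Lemma
\ref{lem:onevar}. The latter has degree at most one because $G$ is free.
So all finite poles are real. But \eqref{eq:squares} shows that
$v_f/v_k$ is bounded on the real line. Hence it has no poles, finite or
infinite, and it does not depend on $x_j$. This holds for every $j$.
\end{proof}

We apply this to two kinds of free networks. Each consists of a graph
$M$, a set $V_0$ of its vertices, and edges $si$ and $it$ for every
$i\in V_0$.
\begin{itemize}
\item $G_m$, for $m\geq3$: here $M=K_m$ and $V_0=V(M)$, so that
$\widehat G_m=K_{m+2}$.
\item $G_*$: here $M$ is the star with centre $o$ and leaves $1,2,3$,
and $V_0=\{1,2,3\}$. Thus $G_*$ is $K_{3,3}$ with both terminals on the
same side.
\end{itemize}
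The next lemma finds a graph resembling a cover of $M$ inside every
realization.

\begin{lem}\label{lem:level}
Let $G$ be $G_m$ or $G_*$, and let $C_H=C_G$. There are disjoint sets
$S\ni s$, $T\ni t$ and $X\neq\emptyset$ of vertices of $H$, with $S$ and
$T$ connected, and a map $\rho:X\to|M|$ with the following properties.
\begin{enumerate}
\item If $\rho(a)$ lies on the edge $[i,j]$ of $|M|$ and $\rho(a)\neq j$,
then $a$ has a neighbour $b\in X$ with $\rho(b)\in(\rho(a),j]$.
\item If $\rho(a)\in V_0$, then $a$ has a neighbour in $S$ and a
neighbour in $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Delete the edges with $\lambda_f=0$ and keep the component containing
the terminals. This changes neither the potentials nor the conductance.
By \eqref{eq:squares}, every label still occurs. The letters $a,b$ will
denote vertices of $H$, and $i,j$ vertices of $G$.

\emph{Step 1: coordinates.} The potentials $p_i$ with $i\neq t$ are
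linearly independent functions. To see this, list the vertices of $G$ as
$s,1,\dots,m,t$ for $G_m$, and as $s,1,o,2,3,t$ for $G_*$. Each proper
initial segment and its complement induce connected subgraphs. If the
conductances between them tend to zero, the potential tends to the
indicator function of the segment. These indicators span the functions
on $V(G)\setminus\{t\}$.

By Lemma \ref{lem:rigid} and connectedness, every potential of $H$ is a
linear combination of the $p_i$. As $p_t=0$, there are unique real
numbers $\Phi_i(a)$ with
\[
p_a=\sum_{i\in V(G)}\Phi_i(a)p_i,\qquad\sum_{i\in V(G)}\Phi_i(a)=1 .
\]
We have $\Phi(s)=e_s$ and $\Phi(t)=e_t$. Along an edge with label $ij$,
the vector $\Phi$ changes by a nonzero multiple of $e_i-e_j$. For a
label $ij$ put
\[
\nu_{ij}(a)=\sum_{f=ab,\ \ell(f)=ij}w_f\bigl(\Phi_i(a)-\Phi_i(b)\bigr),
\]
so that $\nu_{ji}=-\nu_{ij}$. The current leaving $a$ through the edges
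with this label is $\nu_{ij}(a)$ times the current from $i$ to $j$ in
$G$.

\emph{Step 2: restriction to a path.} Let $\pi$ be a path from $s$ to
$t$ in $G$. Put $x_k=1$ for $k\in\pi$ and $x_k=\varepsilon$ otherwise,
and let $\varepsilon\to0$. The currents in $G$ tend to $1/|\pi|$ along
$\pi$ and to $0$ elsewhere. Kirchhoff's law at an internal vertex $a$ of
$H$ therefore yields
\begin{equation}\label{eq:path}
\sum_{ij\in\pi}\nu_{ij}(a)=0,
\end{equation}
where the edges of $\pi$ are directed from $s$ to $t$.

Next consider the subgraph of $H$ formed by the edges with labels in
$\pi$. We claim that every component $Y$ having an edge contains a
terminal. Otherwise, multiply Kirchhoff's law at each vertex of $Y$ by
its potential and sum. Since the potentials lie in $[0,1]$ and the other
edges have conductance $O(\varepsilon)$, we get
$\sum_{f\in E(Y)}w_fv_f^2=O(\varepsilon)$. This is impossible, because
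$|v_f|\to|\lambda_f|/|\pi|\neq0$. If $i\in V(M)$ is not on $\pi$, then
$\Phi_i$ is constant on $Y$, and so it vanishes there.

For every edge $k$ of $G$ and every $i\in V(M)$ that is not an end of
$k$, some path from $s$ to $t$ uses $k$ and avoids $i$. Indeed, one can
choose it of the form $s,j,t$ or $s,j,j',t$ in $G_m$, and of the form
$s,j,t$ or $s,j,o,j',t$ in $G_*$. We conclude that, for $i\in V(M)$,
\begin{equation}\label{eq:support}
\Phi_i(a)\neq0\ \Longrightarrow\
\text{the label of every edge at $a$ has $i$ as an end.}
\end{equation}
Such a vertex $a$ is internal, and only the two edges of $\pi$ at $i$
contribute to \eqref{eq:path}. So $\nu_{ij}(a)=\nu_{ij'}(a)$ whenever
$j,i,j'$ are consecutive on a path from $s$ to $t$. The paths just listed
link all the edges at $i$ in this way. Hence
\begin{equation}\label{eq:equal}
\Phi_i(a)\neq0\ \Longrightarrow\
\nu_{ij}(a)\text{ is the same for all neighbours $j$ of $i$ in $G$.}
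\end{equation}

\emph{Step 3: the set $X$.} Choose an edge of $H$ with label in $M$. Let
$X$ be the vertex set of its component in the subgraph formed by all
such edges. On $X$ the coordinates $\Phi_s$ and $\Phi_t$ are constant,
and hence so is $\mu=\sum_{i\in V(M)}\Phi_i$.

Let $i\in V(M)$, and suppose that $\Phi_i$ attains at $a$ a positive
maximum or a negative minimum over $X$. The vertex $a$ has an edge with
label in $M$, and by \eqref{eq:support} this label is $ij$ for some $j$.
All terms of $\nu_{ij}(a)$ have the same sign, so $\nu_{ij}(a)\neq0$. By
\eqref{eq:equal},
\begin{equation}\label{eq:all}
\text{every edge of $G$ at $i$ occurs as a label at $a$.}
\end{equation}
Now \eqref{eq:support} shows that $\Phi_{i'}(a)=0$ for all other
$i'\in V(M)$. Thus $\Phi_i(a)=\mu$.

Some $\Phi_i$ with $i\in V(M)$ is nonconstant on $X$. It follows that
$\mu\neq0$, and that $0\leq\Phi_i/\mu\leq1$ on $X$ for all $i\in V(M)$.
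Define
\[
\rho(a)=\bigl(\Phi_i(a)/\mu\bigr)_{i\in V(M)} .
\]
By \eqref{eq:support}, an edge at $a\in X$ with label $ij$ in $M$ has
its ends mapped to two distinct points of $[i,j]$. In particular
$\rho(X)\subset|M|$.

If $\rho(a)=i$, then $\Phi_i/\mu$ is maximal at $a$, so \eqref{eq:all}
holds and gives (1). If $\rho(a)$ is an interior point of $[i,j]$, then
$ij$ is the only label at $a$, by \eqref{eq:support}. Since $i$ has
another neighbour in $G$, \eqref{eq:equal} gives $\nu_{ij}(a)=0$. So $a$
has neighbours on both sides of $\rho(a)$, and (1) holds again.

\emph{Step 4: the sets $S$ and $T$.} Let $h=\Phi_t-\Phi_s$, which has a
constant value $h_0$ on $X$. For $i\in V_0$, the function $h$ changes
along every edge with label $si$ or $it$. For the path $s,i,t$, equation
\eqref{eq:path} reads
\[
\sum_{f=ab,\ \ell(f)\in\{si,\,it\}}w_f\bigl(h(a)-h(b)\bigr)=0 .
\]
Hence an internal vertex with such an edge has one along which $h$
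increases and one along which $h$ decreases.

If $\rho(a)=i\in V_0$, then $a$ is such a vertex, by \eqref{eq:all}. We
can therefore follow a strictly increasing path and a strictly
decreasing path from $a$ until each reaches a terminal. Since
$h(s)=-1<1=h(t)$, the first ends at $t$ and the second at $s$. By (1)
there is at least one $a$ with $\rho(a)\in V_0$. Let $S$ be the union of
the decreasing paths and $T$ the union of the increasing paths, over all
such $a$, with the initial vertices removed. These sets are connected,
$h<h_0$ on $S$, and $h>h_0$ on $T$. This proves (2).
\end{proof}

\begin{lem}\label{lem:dense}
In Lemma \ref{lem:level} with $G=G_m$, the subgraph induced by $X$ has a
simple minor of average degree at least $m-1$, each of whose branch sets
is adjacent to both $S$ and $T$.
\end{lem}
\begin{proof}
The sets $X_i=\rho^{-1}(i)$ are nonempty by Lemma \ref{lem:level}(1).
Number them so that $|X_1|\leq\dots\leq|X_m|$. For every $i<j$ and every
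vertex $a$ with $\rho(a)$ interior to $[i,j]$, choose an edge from $a$
to a vertex whose image lies in $[i,\rho(a))$. The chosen edges form a
forest in which each tree contains exactly one vertex of $\bigcup X_i$.
Contract these trees.

For $i<j$, each vertex of $X_j$ has a neighbour with image in $[i,j)$,
and that neighbour has been contracted into $X_i$. So the number of
adjacent pairs in the minor is at least
\[
\sum_j(j-1)|X_j|\ \geq\ \frac{m-1}{2}\sum_j|X_j| ,
\]
by Chebyshev's sum inequality. The last assertion is Lemma
\ref{lem:level}(2).
\end{proof}

\subsection{Networks with a planar realization}

\begin{lem}\label{lem:three}
Let $G$ be a free network that is not planar. Deleting and contracting
edges turns $G$ into the network of Example \ref{eg:K33}, into $G_3$, or
into $G_*$.
\end{lem}
\begin{proof}
Every edge of $G$ lies on a cycle of $\widehat G$ through $e_0$, so
$\widehat G$ is $2$-connected. By Kuratowski's theorem it contains a
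subdivision $K$ of $K_5$ or $K_{3,3}$. If $e_0$ belongs to $K$, we delete
the edges outside $K$ and contract each subdivided edge to a single
edge, keeping $e_0$. This gives $G_3$ or Example \ref{eg:K33}.

Otherwise, by $2$-connectedness, there is a path through $e_0$ that
meets $K$ only in its two distinct ends. Contract this path to $e_0$ and
delete the other edges outside $K$. Contract each subdivided edge to a
single edge, in such a way that the ends of $e_0$ go to distinct branch
vertices. If these vertices are adjacent in $K_5$ or $K_{3,3}$, delete
the edge parallel to $e_0$; we are then in the previous case. If they
are not adjacent, they lie on the same side of $K_{3,3}$, and we have
$G_*$.
\end{proof}

\begin{thm}\label{thm:Kur}
Let $G$ be a free network with $n$ edges, and let $(c_1,\dots,c_n)$ be
$1$-generic. The following are equivalent:
\begin{enumerate}
\item $G$ is planar;
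\item a rectangle of ratio $C_G(c_1,\dots,c_n)$ can be tiled by
rectangles of ratios $c_1,\dots,c_n$;
\item $C_G$ is realized by a planar network.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:BSST} gives (1)$\Rightarrow$(2), and Lemma
\ref{lem:generic} gives (2)$\Rightarrow$(3). Suppose that (3) holds and
(1) fails. By Lemma \ref{lem:three} and Remark \ref{rem:minors}, a
planar network $H$ realizes the conductance function of one of three
networks. Example \ref{eg:K33} excludes the first. For the other two we
take $S,T,X,\rho$ from Lemma \ref{lem:level}.

In the case of $G_3$, the minor of Lemma \ref{lem:dense} is simple and
has average degree at least two, so it contains a cycle. Contract that
cycle to a triangle. Its three branch sets are adjacent to $S$ and $T$,
and $e_0$ joins $S$ to $T$. Thus $\widehat H$ has a $K_5$ minor.

In the case of $G_*$, repeated use of Lemma \ref{lem:level}(1) gives a
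vertex $a_0\in X$ with $\rho(a_0)=o$. For $i=1,2,3$ it also gives a path
in $X$ from $a_0$ to a vertex $a_i$ with $\rho(a_i)=i$, whose vertices
after $a_0$ are mapped into $(o,i]$. The three paths meet only in $a_0$,
and each $a_i$ is adjacent to $S$ and $T$. Thus $H$ has a $K_{3,3}$
minor with sides $\{S,T,a_0\}$ and $\{a_1,a_2,a_3\}$.

Both conclusions contradict the planarity of $\widehat H$.
\end{proof}

\begin{rem}
For algebraically independent ratios, Theorems \ref{thm:four} and
\ref{thm:Kur} remain true if the tiles may be rotated. Such a tiling
gives a planar network $H$ with $2n$ labels and an identity
\[
C_H(x_1,\dots,x_n,x_1^{-1},\dots,x_n^{-1})=C_G(x).
\]
Let $E_+$ and $E_-$ be the energies in the edges with the first and the
last $n$ labels. Then $E_++E_-=C_G$. Replacing $x$ by $\tau x$ and
differentiating at $\tau=1$ gives $E_+-E_-=C_G$. Hence $E_-=0$ for all
$x$, and the edges with the last $n$ labels can be deleted.
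\end{rem}

Planar graphs cannot be replaced by graphs of bounded genus, or by any
other class with an excluded minor.

\begin{thm}\label{thm:minor}
Let $r\geq3$ and $m\geq2^{r-2}+1$. Every network that realizes the
conductance function of $G_m$ has a $K_r$ minor. Hence no proper minor
closed class of graphs realizes all conductance functions.
\end{thm}
\begin{proof}
By Lemma \ref{lem:dense}, such a network has a simple minor of average
degree at least $2^{r-2}$. Every simple graph of this average degree has
a $K_r$ minor, by Mader's theorem \cite{Mader}.
\end{proof}

The underlying graphs of $\Omega$, of $G_3$ and of Example \ref{eg:K33}
can be drawn in the plane, although not with both terminals on one face.
For such networks the obstruction disappears if a small error is
allowed.

\begin{prop}\label{prop:limit}
If the underlying graph of a network $G$ is planar, then there are
planar networks $H_k$ such that $C_{H_k}/C_G\to1$ uniformly on
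$\mathbb R_+^n$.
\end{prop}
\begin{proof}
Draw $G$ on the sphere. Choose a simple arc from $s$ to $t$ that avoids
the internal vertices and meets the edges in finitely many further
points, say $d$. Lift $G$ to the $k$-fold cyclic cover branched over $s$
and $t$, and delete the edges that meet the interior of one lift of the
arc. For $k>d$, the component containing the terminals is a planar
network $H_k'$.

Lifting the potential shows that $C_{H_k'}\leq kC_G$. The unit current
in $G$ is a convex combination of paths from $s$ to $t$, all following
the direction of the current. Each path has $k$ edge disjoint lifts, and
at most $d$ of them use a deleted edge. The remaining lifts form a flow
of strength at least $k-d$. It is dominated on every edge by the lifted
current, so its energy is at most $k/C_G$. By Thomson's principle
\cite{DS}, $C_{H_k'}\geq(k-d)^2C_G/k$. We obtain $H_k$ by dividing all
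weights by $k$.
\end{proof}

We do not know whether the conclusion of Proposition \ref{prop:limit}
holds for every network. The case of three ratios also remains open. We
have decided neither whether the converse of Theorem \ref{thm:PS} holds
for $n=3$, nor whether every network with three labels has a planar
equivalent.

\end{document}
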